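\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}

\newcommand\del{\partial}
\newcommand\Om{\Omega}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\op{\mathcal}
\newcommand\cat{\mathsf}
\newcommand\D{\mathcal D}
\newcommand\fL{\mathfrak L}
\newcommand\fE{\mathfrak E}
\newcommand\fF{\mathfrak F}
\newcommand\Emb{\operatorname{Emb}}
\newcommand\Imm{\operatorname{Imm}}
\newcommand\Conf{\operatorname{Conf}}
\newcommand\map{\operatorname{Map}}
\newcommand\maph{\operatorname{Map}^{\mathrm h}}
\newcommand\hofib{\operatorname{hofib}}
\newcommand\var{\operatorname{var}}
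\newcommand\bimod{\cat{Bimod}}
\newcommand\ibimod{\cat{Ibimod}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}
\title{The exact number of deloopings of spaces of string links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the space of string links in $I^n$ with $m\geq 2$ components, of dimensions $1\leq d_1\leq\dots\leq d_m\leq n-3$, can be delooped exactly $d_1$ times. We also give an explicit $d$-fold delooping of the space of embeddings of $D^d\times P$ in $D^d\times Q$, for any compact manifold $Q$ and any neat submanifold $P$ of codimension at least three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We determine in this article how many times spaces of string links can be delooped, and we build the deloopings out of bimodules over the little discs operad.

\begin{defn}
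Let $I=[0,1]$, and let $\vec d=(d_1,\dots,d_m)$, where $1\leq d_1\leq\dots\leq d_m\leq n-3$. The \emph{trivial link} $L\subset I^n$ is the union of the strands $L_i=I^{d_i}\times\{z_i\}$, where the $z_i\in I^{n-d_i}$ are interior points with distinct last coordinates. Let $\nu L$ be a thin closed tubular neighborhood of $L$. The spaces of \emph{string links}, of \emph{framed string links}, and of \emph{string links modulo immersions} are
\begin{gather*}
\fE_{\vec d,n}=\Emb_\del(L,I^n),\qquad \fF_{\vec d,n}=\Emb_\del(\nu L,I^n),\\
\fL_{\vec d,n}=\hofib\big(\Emb_\del(L,I^n)\to\Imm_\del(L,I^n)\big),
\end{gather*}
where all maps agree with the inclusion near $\del I^n$. When every $d_i$ is $1$, we write $\fL_{m,n}$ for $\fL_{\vec d,n}$.
\end{defn}

Dwyer and Hess \cite{dh-knots} and Turchin \cite{turchin} found an explicit double delooping of the space of long knots $\fL_{1,n}$. For a single strand of dimension $d$ there is a $(d+1)$-fold delooping, due to Boavida de Brito and Weiss \cite{bw-conf} and to Ducoulombier and Turchin \cite{dt}; see also \cite{kk}. For $m\geq 2$, the main theorem of Dwyer and Hess in \cite{dh-links} describes $\fL_{m,n}$ as a single loop space, in terms of the divided powers of the Kontsevich operad. The strongest later result that we know of is Ducoulombier's explicit $d_1$-fold delooping of $\fL_{\vec d,n}$, which uses a multivariable notion of bimodule \cite[Theorem A]{ducoulombier}. Links have thus been given one delooping fewer than knots.

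We go beyond these results in two ways. We first replace the strands and the cube by products of a disc with arbitrary compact manifolds. We then prove that the missing delooping never exists.

Let $\D_d$ be the little $d$-discs operad, and let $B$ be the interior of the unit disc $D^d$. We view $c\in\D_d(k)$ as an embedding $\coprod_kB\to B$.

\begin{defn}
Let $Q$ be a compact smooth manifold and $\iota\colon P\hookrightarrow Q$ a compact neat submanifold, whose components may have different dimensions. Let $\op E_{P,Q}(k)$ be the space of neat embeddings
$$\textstyle\big(\coprod_kB\big)\times P\to B\times Q.$$
These spaces form a $\D_d$-bimodule, in which $c$ acts on the right by precomposition with $c\times\mathrm{id}_P$ and on the left by postcomposition with $c\times\mathrm{id}_Q$. The formula $\varphi(c)=c\times\iota$ defines a bimodule map $\varphi\colon\D_d\to\op E_{P,Q}$. Restriction to the boundary is a bimodule map $\op E_{P,Q}\to\op E_{\del P,\del Q}$ under $\D_d$.
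\end{defn}

\begin{thm}\label{thm:deloop}
Let $d\geq1$. If every component of $P$ has codimension at least $3$ in $Q$, then $\Emb_\del(D^d\times P,D^d\times Q)$ is weakly equivalent to
$$\Om^d\hofib\Big(\maph_{\bimod}(\D_d,\op E_{P,Q})\to\maph_{\bimod}(\D_d,\op E_{\del P,\del Q})\Big),$$
where $\maph_{\bimod}$ is the derived space of $\D_d$-bimodule maps, based at $\varphi$. In particular, if $P$ is closed, then
$$\Emb_\del(D^d\times P,D^d\times Q)\simeq\Om^d\maph_{\bimod}(\D_d,\op E_{P,Q}).$$
The same holds with immersions in place of embeddings throughout, compatibly with the inclusion of embeddings in immersions.
\end{thm}

The choice $d=d_1$, $Q=I^{n-d}$, and $P=\bigcup_iI^{d_i-d}\times\{z_i\}$ yields $d_1$-fold deloopings of $\fE_{\vec d,n}$ and $\fL_{\vec d,n}$ that involve only ordinary bimodules. For strands of equal dimension the answer takes the form proposed in \cite{dh-links}. Following that paper, write $\gamma_m\op X(k)=\op X(km)$ for the divided powers of a sequence $\op X$.

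\begin{cor}\label{cor:divpow}
If $d_1=\dots=d_m=d$, then
$$\fL_{\vec d,n}\simeq\Om^d\maph_{\bimod}(\D_d,\gamma_m\op C_n),$$
where $\op C_n$ is the variant of the little $n$-discs operad defined in section \ref{sec:divpow}.
\end{cor}

Our main theorem says that these deloopings are the last ones.

\begin{thm}\label{thm:main}
Let $m\geq2$ and $d=d_1$, and let $X$ be any of $\fL_{\vec d,n}$, $\fF_{\vec d,n}$, $\fE_{\vec d,n}$.
\begin{enumerate}
\item Each of $\fL_{\vec d,n}$ and $\fE_{\vec d,n}$ is weakly equivalent to a $j$-fold loop space if and only if $j\leq d$.
\item For all $j,r\geq0$, neither the $r$-connected cover of $\Om^jX$ nor its $2$-localization is a homotopy retract of a $(d+j+1)$-fold loop space.
\item If $d=1$, then the base component of $X$ admits no homotopy commutative H-space structure, even after $2$-localization.
\end{enumerate}
In particular, for all $m\geq2$ and $n\geq4$, the space $\fL_{m,n}$ is a loop space but not a double loop space.
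\end{thm}

\begin{rmk}
Theorem \ref{thm:main} rules out all multiplications, whether or not they are related to the stacking of links. It therefore cannot be obtained by computing brackets for the stacking product. Nor can it be obtained rationally, since a connected H-space is rationally an infinite loop space.
\end{rmk}

\begin{rmk}
The actions printed in \cite[Proposition 3.2]{dh-links} send every pair of points on different strands to the basepoint, so that for $m>1$ the unit does not act as the identity. Our actions retain the relative positions of the strands. We take the idea of using divided powers from \cite{dh-links}, but none of our proofs depends on its results.
\end{rmk}

\subsection{Structure of the article}
Section \ref{sec:recall} collects what we need from the work of Arone and Turchin, of Ducoulombier and Turchin, and of Goodwillie, Klein and Weiss.

Theorem \ref{thm:deloop} and Corollary \ref{cor:divpow} are proved in section \ref{sec:model}. The formal delooping step is the theorem of \cite{dt}. We make it applicable by doing manifold calculus in the direction of $D^d$ alone.

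In section \ref{sec:obstruction} we show that, for large $q$, a map $S^q\to\Om^dS^{q+d}$ of odd degree cannot factor through a $(d+1)$-fold loop space. In section \ref{sec:longitudes} we factor such maps through spaces of string links, for arbitrarily large $q$, using Milnor invariants of families of links. Theorem \ref{thm:main} then follows.

\subsection{Notation and conventions}
\begin{enumerate}
\item A smooth map is \emph{neat} if it is transverse to the boundary of the target and the preimage of that boundary is the boundary of the source. The subscript $\del$ refers to neat maps that agree with the inclusion near the boundary; for $\nu L$, only the part of the boundary in $\del I^n$ is meant. Spaces of smooth maps carry the weak $C^\infty$-topology, and corners are rounded when necessary.
\item The space of ordered configurations of $k$ points in $U$ is denoted $\Conf_k(U)$.
\item In homotopy-theoretic arguments we replace spaces by weakly equivalent CW-complexes without comment. The $0$-connected cover of a pointed space is its base component.
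\item An element of $\Z_{(2)}$ is \emph{odd} if it is a unit, and \emph{even} otherwise.
\end{enumerate}

\section{Bimodules and embedding calculus}\label{sec:recall}

We recall the results on which Theorem \ref{thm:deloop} rests, and put them in the form that we need. The following covering principle is used twice.

\begin{thm}\cite[Theorem A.3.1]{lurie}\label{thm:cover}
Let $U\mapsto X_U$ be an order-preserving map from a poset to the open subsets of a space $X$. If the poset $\{U\mid x\in X_U\}$ is weakly contractible for every $x\in X$, then $\hocolim_UX_U\to X$ is a weak equivalence.
\end{thm}

The hypothesis holds if these posets are \emph{cofiltered}, that is, nonempty and such that any two elements have a lower bound.

\subsection{Infinitesimal bimodules}
An \emph{antiball} in $\R^d$ is the complement of a closed round ball. Let $\cat I$ be the following topological category. An object is an open subset of $\R^d$ that is the union of one antiball and finitely many open round balls, with pairwise disjoint closures. The morphisms are the \emph{standard embeddings}, those given on the antiball and on each ball by a positive scaling followed by a translation.

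The category $\ibimod$ of infinitesimal $\D_d$-bimodules is equivalent to the category of continuous contravariant functors from $\cat I$ to spaces \cite[\S\S 3--4]{at}. The value on an object with $k$ balls is the arity $k$ part. For example, $\D_d(U)$ is the space of standard embeddings $f\colon U\to\R^d$ that are the inclusion on the antiball. A morphism $g$ acts by $g^*f=a^{-1}fg$, where $a$ is the affine map given by $g$ on the antiball.

A bimodule map $\eta\colon\D_d\to\op M$ makes $\op M$ an infinitesimal bimodule: in the left action, one fills all inputs but one with the image of the unit.

\begin{thm}\cite[Main Theorem 1]{dt}\label{thm:dt}
If $\eta\colon\D_d\to\op M$ is a map of $\D_d$-bimodules and $\op M(0)$ is a point, then
$$\maph_{\ibimod}(\D_d,\op M)\simeq\Om^d\maph_{\bimod}(\D_d,\op M),$$
where the loops are based at $\eta$.
\end{thm}

The equivalence is constructed from resolutions of the source, and it is natural in the bimodule $\op M$ under $\D_d$.

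\begin{notn}
Let $\op U$ be the poset, under inclusion, of those objects of $\cat I$ whose antiball has the form $\{|x|>r\}$ with $0<r<1$. For any finite set $S\subset\R^d$, the poset $\{U\in\op U\mid S\subset U\}$ is cofiltered: take $r$ close to $1$ and small balls around the points of $S\cap B$.
\end{notn}

The next lemma is a version of the argument of \cite[\S 5]{at}.

\begin{lem}\label{lem:holim}
For every infinitesimal bimodule $\op M$, there is a natural weak equivalence
$$\maph_{\ibimod}(\D_d,\op M)\simeq\holim_{U\in\op U}\op M(U).$$
It sends a strict map to its values on the inclusions $U\subset\R^d$.
\end{lem}

\begin{proof}
The inclusions are compatible elements of the spaces $\D_d(U)$, so they define a map $\hocolim_U\cat I(-,U)\to\D_d$. By the Yoneda lemma, it suffices to show that this map is an objectwise weak equivalence.

On an object $W$ with $k$ balls, it factors through the space of all standard embeddings $W\to\R^d$. That space is the product of $\D_d(W)$ with the contractible group generated by scalings and translations. Evaluation at the centers of the balls gives weak equivalences from it to $\Conf_k(\R^d)$, and from $\cat I(W,U)$ to $\Conf_k(U)$, since the balls can be shrunk and the antiball pushed towards infinity. Finally, $\hocolim_U\Conf_k(U)\to\Conf_k(\R^d)$ is a weak equivalence by Theorem \ref{thm:cover}.
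\end{proof}

\subsection{Convergence}
Let $M\subset N$ be a compact neat submanifold, all of whose components have codimension at least $3$. Let $\cat{Disc}$ be the topological category whose objects are disjoint unions of the collar $\del M\times[0,1)$ with finitely many Euclidean spaces of the dimensions occurring in $M$. Its morphisms are the codimension zero embeddings fixed near $\del M$. Each open neighborhood $W\subset M$ of $\del M$ defines a presheaf $h_W$ on $\cat{Disc}$, consisting of such embeddings into $W$.

We state the convergence theorem of Goodwillie, Klein and Weiss in the language of \cite[\S 9]{bw-sheaves}.

\begin{thm}\cite{gk}, \cite[Corollary 2.5 and \S 5]{gw}\label{thm:gkw}
For every such $W$, the natural map
$$\Emb_\del(W,N)\to\maph\big(h_W,\Emb_\del(-,N)\big)$$
to the derived mapping space of presheaves on $\cat{Disc}$ is a weak equivalence.
\end{thm}

The theorem is usually stated for $M$ of pure dimension. The general case follows by treating one dimension at a time, since fixing the embedding of the other components only replaces $N$ by their complement (cf.~\cite{mv}). The corresponding statement for immersions follows from the Smale--Hirsch theorem.

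\begin{cor}\label{cor:descent}
Let $U\mapsto W_U$ be an order-preserving family of open neighborhoods of $\del M$ such that $\{U\mid S\subset W_U\}$ is cofiltered for every finite set $S\subset M$. Then
$$\Emb_\del(M,N)\to\holim_U\Emb_\del(W_U,N)$$
is a weak equivalence, and likewise for immersions.
\end{cor}

\begin{proof}
On an object with $k$ Euclidean components, $h_W$ is naturally equivalent to a space of configurations of $k$ framed points in the interior of $W$. This is an open subset of the corresponding space for $M$. Theorem \ref{thm:cover} therefore gives $\hocolim_Uh_{W_U}\simeq h_M$, and Theorem \ref{thm:gkw} completes the proof.
\end{proof}

\section{The bimodule model for embeddings of products}\label{sec:model}

Throughout this section $M=D^d\times P$ and $N=D^d\times Q$, where $P$ and $Q$ are as in Theorem \ref{thm:deloop}.

\subsection{Calculus in the direction of the disc}
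Let $U\in\op U$, and let $R$ be the interior of the complement of its antiball. After rescaling, $\op E_{P,Q}(U)$ is the space of neat embeddings $U\times P\to\R^d\times Q$ that are the inclusion over the antiball and send the part over the balls into $R\times Q$. Under this identification the inclusions in $\op U$ act by restriction, and $\varphi$ picks out the inclusion of $U\times P$.

Let $\op E^0(U)$ be the fiber of $\op E_{P,Q}(U)\to\op E_{\del P,\del Q}(U)$ over the inclusion. Fix an open collar $O$ of $\del P$ in $P$, and set
$$W_U=\big((U\cap D^d)\times P\big)\cup(D^d\times O)\subset M.$$

\begin{prop}\label{prop:local}
The space $\op E^0(U)$ is also the homotopy fiber of $\op E_{P,Q}(U)\to\op E_{\del P,\del Q}(U)$. It is connected to $\Emb_\del(W_U,N)$ by a zigzag of weak equivalences that is natural in $U\in\op U$.
\end{prop}

\begin{proof}
Exhaust the union of the balls of $U$ by unions $C_1\subset C_2\subset\cdots$ of closed concentric balls. By isotopy extension, restricting embeddings $C_i\times P\to R\times Q$ to $C_i\times\del P$ is a fibration. Passing from $C_{i+1}$ to $C_i$ induces fibrations that are weak equivalences on total spaces, on bases, and on fibers. Taking inverse limits proves the first claim.

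Let $F(U)$ be the space of neat embeddings $(U\cap D^d)\times P\to N$ that agree with the inclusion near $\del D^d\times P$ and on $(U\cap D^d)\times\del P$. Restriction defines natural maps
$$\op E^0(U)\to F(U)\leftarrow\Emb_\del(W_U,N).$$
All three spaces restrict compatibly to the space of embeddings $C_1\times P\to B\times Q$ that are neat along $C_1\times\del P$ and equal to the inclusion there. In each case the domain is obtained by adding open collars to the union of $C_1\times P$ with the set on which the embedding is prescribed. Moreover, $R\times Q\subset B\times Q$ is an isotopy equivalence relative to $C_1\times Q$. By isotopy extension and the contractibility of spaces of collars, the three restrictions are weak equivalences. Hence so are the two displayed maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deloop}]
Both $\op E_{P,Q}$ and $\op E_{\del P,\del Q}$ are a point in arity $0$. By Theorem \ref{thm:dt} and Lemma \ref{lem:holim}, the $d$-fold loop space in the statement is weakly equivalent to
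$$\holim_{U\in\op U}\hofib\big(\op E_{P,Q}(U)\to\op E_{\del P,\del Q}(U)\big).$$
By Proposition \ref{prop:local}, this is weakly equivalent to $\holim_U\Emb_\del(W_U,N)$.

A finite set $S\subset M$ lies in $W_U$ if and only if $U$ contains the projection of $S\smallsetminus(D^d\times O)$ to $D^d$. Corollary \ref{cor:descent} thus applies and identifies the homotopy limit with $\Emb_\del(M,N)$. If $P$ is closed, then $\op E_{\del P,\del Q}$ is the terminal bimodule, which gives the second formula.

The argument for immersions is the same, with the Smale--Hirsch fibration theorem in place of isotopy extension. Every map used commutes with the inclusion of embeddings in immersions.
\end{proof}

\subsection{Divided powers of $\op C_n$}\label{sec:divpow}
Let $\op C_n^\infty(k)$ be the contractible space of $k$-tuples of self-maps of $D^d\times D^{n-d}$, each the product of a little $d$-disc and a little $(n-d)$-disc. Let $\op C_n\subset\op C_n^\infty$ be the suboperad of tuples whose images have disjoint interiors. The map $c\mapsto c\times\mathrm{id}$ is an operad map $\D_d\to\op C_n$.

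We view an element of $\gamma_m\op C_n(k)$ as $k$ blocks of $m$ entries each, and the symmetric group permutes the blocks. The left $\D_d$-action is operadic composition. For the right action of $c$ at the $i^{\text{th}}$ input, we compose every entry of the $i^{\text{th}}$ block with $c\times\mathrm{id}$ and form one new block for each disc of $c$. For fixed $b\in\D_{n-d}(m)$, the formula
$$(c_1,\dots,c_k)\mapsto\big((c_i\times b_1,\dots,c_i\times b_m)\big)_{1\leq i\leq k}$$
defines a bimodule map $\D_d\to\gamma_m\op C_n$, which is our basepoint. The same formulas apply to $\gamma_m\op C_n^\infty$.

\begin{proof}[Proof of Corollary \ref{cor:divpow}]
Let $Q=D^{n-d}$, let $P$ be the set of centers of $b$, and let $\op I_{P,Q}$ be the immersion version of $\op E_{P,Q}$. Restricting each entry to $B\times\{0\}$ gives a square of bimodules under $\D_d$
$$\begin{array}{ccc}
\gamma_m\op C_n&\longrightarrow&\op E_{P,Q}\\
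\downarrow&&\downarrow\\
\gamma_m\op C_n^\infty&\longrightarrow&\op I_{P,Q}.
\end{array}$$
Let $\mathrm{St}$ be the space of linear injections $\R^d\to\R^n$. In arity $k$, take values and derivatives at the centers. The right-hand map becomes the projection $\Conf_{km}(\R^n)\times\mathrm{St}^{km}\to\mathrm{St}^{km}$, and the left-hand map becomes its restriction over one point. The square is therefore homotopy cartesian, and it remains so after applying $\Om^d\maph_{\bimod}(\D_d,-)$. The lower left corner is then contractible, while Theorem \ref{thm:deloop} identifies the right-hand map with $\Emb_\del(L,I^n)\to\Imm_\del(L,I^n)$.
\end{proof}

\section{An obstruction to delooping}\label{sec:obstruction}

This section is pure homotopy theory. Its argument is in the spirit of the atomicity theorems for loop spaces of spheres \cite{cm,cps}, but only a few cells are involved, so we give a direct proof.

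Fix $q\geq2$. For $j\geq0$, let $K_j$ be the pushout of
$$S^q\xleftarrow{\ \text{fold}\ }S^{j-1}\times_{\Sigma_2}(S^q\vee S^q)\longrightarrow S^{j-1}\times_{\Sigma_2}(S^q\times S^q).$$
Then $K_0=S^q$, and $K_{j+1}$ is obtained from $K_j$ by attaching a single $(2q+j)$-cell, along a class that we call $w_j\in\pi_{2q+j-1}(K_j)$.

Up to homotopy, $K_j$ is the second filtration stage of May's model for $\Om^j\Sigma^jS^q$ \cite[Theorem 6.1]{may}, and the later stages add only cells of dimension at least $3q$. We thus have $(3q-1)$-connected maps
$$\kappa_j\colon K_j\to\Om^jS^{q+j},$$
under which the inclusion $K_j\subset K_{j+1}$ corresponds to suspension.

\begin{lem}\label{lem:nomap}
If $q\geq8$ and $q>d$, then no map $K_{d+1}\to(\Om^dS^{q+d})_{(2)}$ has odd degree on $S^q$.
\end{lem}

\begin{proof}
Localize all spaces at $2$. Let $0\leq j\leq d$ and $s=q+j$. The class $w_j$ generates the kernel of $\pi_{2q+j-1}(K_j)\to\pi_{2q+j-1}(K_{j+1})$. Since $j<q$, the maps $\kappa_j$ and $\kappa_{j+1}$ identify this homomorphism with the suspension $\pi_{2s-1}(S^s)\to\pi_{2s}(S^{s+1})$, whose kernel is generated by the Whitehead square $[\iota_s,\iota_s]$. This class has infinite order for even $s$. For odd $s$ it has order $2$ by Adams's theorem \cite{adams}, because $s\geq8$. Hence $w_j\neq0$.

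Suppose that a map as in the statement exists. As $K_{d+1}$ has dimension $2q+d\leq3q-1$, the map lifts through $\kappa_d$ to a cellular map
$$g\colon K_{d+1}\to K_d\subset K_{d+1}.$$
Let $a_j$ be the degree of $g$ on the $(2q+j)$-cell. Then $a_d=0$, so there is a least $j$ for which $a_j$ is even. The restriction $g\colon K_j\to K_j$ has odd degree on every cell and is therefore an equivalence. It induces an automorphism $G$ of the finitely generated $\Z_{(2)}$-module $\pi_{2q+j-1}(K_j)$, and $Gw_j=a_jw_j$. Consequently $w_j=a_j^tG^{-t}w_j$ is divisible by $2^t$ for all $t$. This forces $w_j=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:obstruction}
Let $q\geq8$ and $q>d\geq1$. Let $X$ be a connected space admitting maps
$$S^q\xrightarrow{\ \alpha\ }X\longrightarrow(\Om^dS^{q+d})_{(2)}$$
whose composite has odd degree. Then $X$ is not a homotopy retract of a $(d+1)$-fold loop space. If $d=1$, then $X$ admits no homotopy commutative H-space structure.
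\end{prop}

\begin{proof}
By Lemma \ref{lem:nomap}, it is enough to show that either structure would allow us to extend $\alpha$ over $K_{d+1}$. A map from $S^q$ to a $(d+1)$-fold loop space extends over $\Om^{d+1}S^{q+d+1}$, hence over $K_{d+1}$, and this property passes to retracts.

Now let $X$ have a homotopy commutative multiplication, whose unit we may take to be strict. Put $u(x,y)=\alpha(x)\alpha(y)$, and let $\tau$ exchange the factors of $S^q\times S^q$. To extend $\alpha$ over $K_2$, we need a homotopy $u\simeq u\tau$ relative to $S^q\vee S^q$. Since $X$ is a simple space, commutativity provides a path from $u$ to $u\tau$ in the total space of the restriction fibration
$$\map_*(S^q\times S^q,X)\to\map_*(S^q\vee S^q,X).$$
This path projects to a loop. Multiplication defines a section of the fibration through $u$, so the loop also lifts to a loop at $u$. It follows that $u$ and $u\tau$ lie in the same component of the fiber.
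\end{proof}

\begin{rmk}
Koytcheff showed that $\Om^{d_1}S^{n-d_2-1}$ is a homotopy retract of the space of two-component string links \cite[Theorem A and its proof]{koytcheff}. When $n-d_1-d_2$ is large, Proposition \ref{prop:obstruction} applies to this retract. It cannot suffice in general: for $\fL_{2,5}$ the retract is $\Om S^3$, which is a double loop space. This is why we now look for classes of arbitrarily high degree.
\end{rmk}

\section{Longitudes of families of links}\label{sec:longitudes}

The invariants of this section are versions for families of those of Milnor \cite{milnor} and Haefliger \cite{haefliger}, and Lemma \ref{lem:relation} is the analogue of Haefliger's relation. We realize them by joining strands of a Brunnian family. This is a familiar device for classical links (see \cite{cochran}), and Koytcheff applied it to families with three strands \cite{koytcheff}. The graphing construction is that of \cite{budney,kkv,koytcheff}.

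We drop the subscripts from $\fL$, $\fF$, and $\fE$. Restriction from $\nu L$ to $L$ has the same homotopy fibers for embeddings as for immersions. We may therefore regard $\fL$ as the homotopy fiber of $\fF\to\Imm_\del(\nu L,I^n)$, and we obtain maps $\fL\to\fF\to\fE$. Families are parametrized by $S^q$, where $q\geq2$, with basepoint $o$.

\subsection{Longitudes}
Let $Y$ be simply connected, and let $\map_0(S^q,Y)$ be the space of null-homotopic maps. Evaluation at $o$ is a fibration with a section $\varsigma$, given by the constant maps, and its fiber is the connected H-space $\Om_0^qY$. It follows that
\begin{equation}\label{eqn:kernel}
\ker\big(\pi_i\map_0(S^q,Y)\to\pi_iY\big)=\pi_i\Om^q_0Y=\pi_{i+q}Y,
\end{equation}
and that $\pi_1\map_0(S^q,Y)=\pi_1\Om_0^qY$ acts trivially on this kernel.

\begin{defn}
Let $Z$ be a connected CW-complex, and let $r=(r_t\colon Z\to Y)_{t\in S^q}$ be a family of maps whose adjoint $\hat r$ takes values in $\map_0(S^q,Y)$. Let $\omega\colon S^i\to Z$, where $i\geq1$, be such that $r_o\omega$ is null-homotopic. The \emph{variation} of $\omega$ is the class
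$$\var_r(\omega)\in\pi_{i+q}Y$$
of $\hat r\omega$ in the kernel \eqref{eqn:kernel}.
\end{defn}

The variation depends only on the free homotopy class of $\omega$, and it is additive in $\omega$. If $\omega$ and all $r_t$ are pointed, then it is, up to sign, the class of $t\mapsto r_t\omega$ in $\pi_q(\Om^i_0Y)$.

\begin{notn}
Put $k_i=n-d_i-1\geq2$. Sliding $L_i$ to $\del I^n$ along the $(d_i+1)^{\text{st}}$ coordinate sweeps out a disc $\Delta_i$, and these discs are disjoint. The exterior $E$, which is the closure of $I^n\smallsetminus\nu L$, is the boundary connected sum of the manifolds $S^{k_i}\times D^{d_i+1}$, with $\Delta_i\cap E=\{*\}\times D^{d_i+1}$. The \emph{longitude} $\ell_i\colon S^{d_i}\to\del E$ is the boundary of $\Delta_i\cap E$. The \emph{meridian} $\mu_i\colon S^{k_i}\to\del E$ is the boundary of a normal disc of $\nu L$ at a point of $\del L_i$.

Join the meridians by a tree in $E\cap\del I^n$ to obtain a subcomplex
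$$V\simeq S^{k_1}\vee\dots\vee S^{k_m},$$
based at the point where $\mu_1$ meets $\ell_1$. The inclusion $V\subset E$ is a homotopy equivalence. For $f\in\fF$, let $E_f$ be the exterior of $f(\nu L)$. Let $\del f\colon\del E\to E_f$ be given by $f$ on $E\cap\nu L$ and by the identity on $E\cap\del I^n$.
\end{notn}

Let $(f_t)$ represent $\xi\in\pi_q\fF$. By isotopy extension, the $E_{f_t}$ form a fiber bundle over $S^q$, which deformation retracts fiberwise onto $S^q\times V$. There is thus a family of retractions $\rho_t\colon E_{f_t}\to V$, unique up to homotopy.

\begin{defn}
The \emph{$i^{\text{th}}$ longitude} $\lambda_i(\xi)\in\pi_{q+d_i}(V)$ of $\xi$ is the variation of $\ell_i$ for the family $(\rho_t\circ\del f_t)$.
\end{defn}

\begin{lem}\label{lem:natural}
Let $r_t\colon E_{f_t}\to Y$ be a continuous family of maps to a simply connected space, such that $t\mapsto r_t(*)$ is null-homotopic. The variation of $\ell_i$ for the family $(r_t\circ\del f_t)$ is then $(r_o|_V)_*\lambda_i(\xi)$.
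\end{lem}

\begin{proof}
After a homotopy of the family, we may assume that $r_t=\theta_t\rho_t$, where the $\theta_t\colon V\to Y$ are pointed maps. Choose a pointed representative of $\ell_i$, and deform $t\mapsto\rho_t\circ\del f_t\circ\ell_i$ to a family $u_t\in\Om^{d_i}V$ in which $u_o$ is the constant map. Consider the composition map
$$\map_*(V,Y)\times\Om^{d_i}V\to\Om^{d_i}Y.$$
Its effect on $\pi_q$ shows that the class of $(\theta_tu_t)$ is the sum of the classes of $(\theta_tu_o)$ and $(\theta_ou_t)$. The first of these families is constant, and the second gives the asserted value.
\end{proof}

In particular, deleting the $j^{\text{th}}$ strand replaces each $\lambda_i(\xi)$ with $i\neq j$ by its image under the map that collapses $S^{k_j}$.

\begin{lem}\label{lem:relation}
For all $\xi\in\pi_q\fF$, the Whitehead products satisfy $\sum_i\pm[\mu_i,\lambda_i(\xi)]=0$ in $\pi_*(V)$.
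\end{lem}

\begin{proof}
The manifold $\del E$ is the connected sum of the $S^{k_i}\times S^{d_i}$. Its top cell shows that $\sum_i\pm[\mu_i,\ell_i]=0$ in $\pi_{n-2}(\del E)$, for suitable paths to the basepoint. Apply the adjoint $\del E\to\map_0(S^q,V)$ of the family $(\rho_t\circ\del f_t)$. It sends $\mu_i$ to $\varsigma\mu_i$ and $\ell_i$ to $\lambda_i(\xi)$. The choice of paths no longer matters, because $\lambda_i(\xi)$ and its Whitehead products lie in the kernel \eqref{eqn:kernel}.

It remains to see that \eqref{eqn:kernel} identifies $[\varsigma\mu,\lambda]$ with $\pm[\mu,\lambda]$, for $\mu\in\pi_kV$ and $\lambda\in\pi_{l+q}V$. By adjunction, $[\varsigma\mu,\lambda]$ is the obstruction to extending over $S^k\times S^l\times S^q$ the composite
$$(\text{fat wedge of }S^k,S^l,S^q)\longrightarrow S^k\vee S^{l+q}\xrightarrow{\ \mu\vee\lambda\ }V.$$
The first arrow is the restriction of the collapse map $S^k\times S^l\times S^q\to S^k\times S^{l+q}$. This map has degree $\pm1$ on the top cell, so the obstruction is $\pm[\mu,\lambda]$.
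\end{proof}

We use three classical facts about loop spaces, for which see \cite[Chapters VII and X]{whitehead}. First, $H_*(\Om V;\F_2)$ is the free associative algebra $\F_2\langle x_1,\dots,x_m\rangle$, where $x_i$ has degree $k_i-1>0$. Write $\bar\alpha\in H_{p-1}(\Om V;\F_2)$ for the Hurewicz image of the adjoint of $\alpha\in\pi_pV$, so that $\bar\mu_i=x_i$. Second, $\overline{[\alpha,\beta]}=\bar\alpha\bar\beta+\bar\beta\bar\alpha$. Third, $\Sigma\Om V$ is homotopy equivalent to a wedge of spheres.

Let $\sigma$ be the linear map that moves the first letter of each word to its end. Lemma \ref{lem:relation} gives the following cyclic symmetry.

\begin{cor}\label{cor:cyclic}
The element
$$\Theta(\xi)=\sum_ix_i\,\overline{\lambda_i(\xi)},$$
which is homogeneous of degree $n+q-3$, is fixed by $\sigma$.
\end{cor}

Under a mild condition, the first longitude is detected on unframed links. Let $p_1\colon V\to S^{k_1}$ be the projection, and let $\fE_0$ be the base component of $\fE$.

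\begin{lem}\label{lem:unframed}
There is a map $\Lambda\colon\fE_0\to\Om^{d_1}_0V$ in the homotopy category with the following property. If $\xi\in\pi_q\fF$ satisfies $(p_1)_*\lambda_1(\xi)=0$, then $\Lambda$ sends the image of $\xi$ to $\pm\lambda_1(\xi)$.
\end{lem}

\begin{proof}
For $f\in\fE_0$, let $C_f$ be the spherical blow-up of $I^n$ along $f(L)$, in which $f(L)$ is replaced by its normal sphere bundle. Let $\fE'$ be the space of triples $(f,\rho,s)$, where $\rho\colon C_f\to V$ is a retraction, and $s$ is a section of the normal sphere bundle of the first strand that points along $\Delta_1$ over $\del L_1$. The space of retractions is contractible, so $\fE'\to\fE_0$ is a fibration with fiber equivalent to $\Om^{d_1}S^{k_1}$.

The section $s$ and the fixed disc $\Delta_1\cap\del I^n$ together form a pointed $d_1$-sphere in $C_f$. Applying $\rho$ to it defines $\Lambda'\colon\fE'\to\Om^{d_1}V$. A normal sphere of the first strand is homotopic to $\mu_1$, so $\Om^{d_1}p_1\circ\Lambda'$ restricts to an equivalence on the fiber over the trivial link. The homotopy fiber $\fE''$ of $\Om^{d_1}p_1\circ\Lambda'$ therefore maps to $\fE_0$ by a weak equivalence. Let $\Lambda$ be the composite
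$$\fE_0\simeq\fE''\to\fE'\xrightarrow{\ \Lambda'\ }\Om^{d_1}V.$$

For a framed link, the blow-up is the exterior with a collar attached. A family representing $\xi$, together with the retractions $\rho_t$, thus defines a class in $\pi_q\fE'$ that $\Lambda'$ sends to $\pm\lambda_1(\xi)$. If $(p_1)_*\lambda_1(\xi)=0$, then this class lifts to $\fE''$.
\end{proof}

\subsection{Joining strands}
Let $L'$ be a second trivial link in $I^n$, with strands of dimensions $d'_1,\dots,d'_{m'}$. Primes indicate the objects associated with $L'$. Let $c\colon\{1,\dots,m'\}\to\{1,\dots,m\}$ be a function such that $d'_j=d_{c(j)}$ for all $j$.

\begin{lem}\label{lem:join}
There is a map $J\colon\fF'\to\fF$, covered by a map $\fL'\to\fL$, such that
$$\lambda_i(J_*\xi)=\sum_{c(j)=i}\pm c_*\lambda_j(\xi)$$
for all $\xi\in\pi_q\fF'$. Here $c_*$ is induced by a map $V'\to V$ sending $\mu_j'$ to $\pm\mu_{c(j)}$. In particular, $\Theta(J_*\xi)$ is obtained from $\Theta(\xi)$ by the substitution $x_j\mapsto x_{c(j)}$.
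\end{lem}

\begin{proof}
For each $j$, choose a small box around an interior point of $L_{c(j)}$, in such a way that the boxes are disjoint. Since the tubes are thin, we can arrange that each box meets $L$, $\nu L$, and $\bigcup_i\Delta_i$ in a rescaled copy of the standard picture with one strand. Connect the boxes in a chain by thin $1$-handles that miss $\nu L$ and the $\Delta_i$. This is possible because the $\Delta_i$ have codimension at least $2$. The result is an $n$-disc $D'$ in the interior of $I^n$.

The standard picture for $L'$ is also a boundary connected sum of pictures with one strand, as one sees by cutting along level sets of the last coordinate. We may therefore identify $D'$ with the cube containing $L'$ so that $\nu L\cap D'=\nu L'$ and $\Delta_i\cap D'=\bigcup_{c(j)=i}\Delta'_j$. Extension by the inclusion defines $J$. It applies equally to immersions, and so gives the map $\fL'\to\fL$. The inclusion $E'=E\cap D'\subset E$ sends meridians to meridians and defines $c_*$.

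Let $Z=E\smallsetminus(E'\smallsetminus\del E')$, a connected space containing both $\del E$ and $\del E'$. For $f\in\fF'$, let $b_f\colon Z\to E_{Jf}$ be given by $\del f$ on $\del E'$ and by the identity elsewhere. Its restriction to $\del E$ is $\del(Jf)$. Now let $(f_t)$ represent $\xi$, choose retractions $\rho_t\colon E_{Jf_t}\to V$, and put $r_t=\rho_t\circ b_{f_t}$. Then $\var_r(\ell_i)=\lambda_i(J_*\xi)$ by definition. Lemma \ref{lem:natural}, applied to the restrictions of the $\rho_t$ to $E'_{f_t}$, shows that $\var_r(\ell'_j)=c_*\lambda_j(\xi)$.

The set $\Delta_i\cap Z$ is the disc $\Delta_i\cap E$ with the interiors of the disjoint subdiscs $\Delta_j'\cap E'$, for $c(j)=i$, removed. Hence $\ell_i$ is homotopic in $Z$ to the sum of the corresponding $\pm\ell'_j$, suitably joined to the basepoint. (If $d_i=1$, the sum is a product in $\pi_1Z$.) The formula follows from the additivity of the variation.
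\end{proof}

\subsection{Families with an odd longitude}

\begin{thm}\label{thm:odd}
Let $m\geq2$ and $d=d_1$. For infinitely many $q$, there are maps
$$S^q\to\fL\qquad\text{and}\qquad\fE_0\to\Om^dS^{q+d}$$
whose composite, by way of $\fL\to\fF\to\fE$, has odd degree.
\end{thm}

\begin{proof}
Let $a\geq2$ be a power of $2$ that is large enough for
$$q=2(k_1-1)+(a+1)(k_2-1)+1-d$$
to be at least $2$. Put $m'=a+4$. Let $c(j)=1$ for $j\leq3$ and $c(j)=2$ for $4\leq j\leq m'$, and let $L'$ be the trivial link with $d_j'=d_{c(j)}$.
\medskip

\noindent\emph{A Brunnian family:} Write $\nu L'_j=I^d\times T_j$, so that $T_1$ is a small ball in $I^{n-d}$. Let $Y$ be the space of vectors $v$ such that $T_1+v$ lies in the interior of $I^{n-d}$ and misses $T_2,\dots,T_{m'}$. Then $Y$ is equivalent to the complement of $T_2\cup\dots\cup T_{m'}$, and hence to the wedge of the meridians $\mu'_2,\dots,\mu'_{m'}$.

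A smooth map $g\colon I^d\to Y$ that vanishes near $\del I^d$ defines a framed link, given by $(u,v)\mapsto(u,v+g(u))$ on the first tube and by the inclusion on the others. This is the graphing map $\Gamma\colon\Om^dY\to\fF'$. Scaling $g$ linearly to $0$ gives a regular homotopy to the inclusion, so $\Gamma$ lifts to $\fL'$. Set
$$\beta=[\mu'_{m'},[\mu'_{m'-1},\dots[\mu'_5,[\mu'_2,[\mu'_3,\mu'_4]]]\dots]]\in\pi_{q+d}(Y),\qquad\xi=\Gamma_*\beta\in\pi_q\fF'.$$

Deleting any one strand kills $\xi$. For the first strand, the family becomes constant. For the $j^{\text{th}}$ strand with $j\geq2$, the class $\mu_j'$, and with it $\beta$, becomes trivial in the corresponding enlargement of $Y$.
\medskip

\noindent\emph{The longitudes of $\xi$:} By the last paragraph, $\Theta(\xi)$ vanishes when any one $x_j$ is set to $0$. Every word occurring in $\Theta(\xi)$ therefore contains every letter. The degree of $\Theta(\xi)$ is $(k_1-1)+(q+d-1)$, which is the sum of the degrees of $x_1,\dots,x_{m'}$. Since these degrees are positive, every word contains each letter exactly once. In particular, $\overline{\lambda_1(\xi)}$ does not involve $x_1$.

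Apply Lemma \ref{lem:natural} to the inclusions of the $E'_{f_t}$ in the exterior of the strands $2,\dots,m'$, which do not move. In this fixed space, the part of $\ell'_1$ lying in $\del I^n$ stays put, while the rest runs through parallel copies of the graphs representing $\beta$. Thus collapsing the first meridian sends $\lambda_1(\xi)$ to $\pm\beta$. It follows that $\overline{\lambda_1(\xi)}=\bar\beta$.

Each word of $\Theta(\xi)$ has exactly one rotation that begins with $x_1$. Corollary \ref{cor:cyclic} now gives
\begin{equation}\label{eqn:theta}
\Theta(\xi)=\sum_{s=0}^{m'-1}\sigma^s(x_1\bar\beta).
\end{equation}
\smallskip

\noindent\emph{The first longitude of the joined family:} Let $\zeta=J_*\xi\in\pi_q\fF$. This class lifts to $\pi_q\fL$. Write $x$ and $y$ for the generators of $H_*(\Om V;\F_2)$ belonging to $L_1$ and $L_2$. Over $\F_2$, the $2^e$-fold iterated commutator with an element $z$ is the commutator with $z^{2^e}$. The substitution of Lemma \ref{lem:join} therefore sends $\bar\beta$ to
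$$y^a(x^2y+yx^2)+(x^2y+yx^2)y^a.$$
By \eqref{eqn:theta},
$$\Theta(\zeta)=\sum_{s=0}^{a+3}\sigma^s\big(xy^ax^2y+xy^{a+1}x^2+x^3y^{a+1}+xyx^2y^a\big).$$

We claim that $w=xy^ax^2y$ occurs exactly once in this sum. Read cyclically, $w$ contains a unique isolated $x$, so no nontrivial rotation fixes it. The second and third words have no cyclically isolated $x$. In the fourth word the isolated $x$ is followed by a single $y$, whereas in $w$ it is followed by $a\geq2$ of them. This proves the claim. Since $w$ begins with $x$, we conclude that
$$\overline{\lambda_1(\zeta)}\neq0\quad\text{in }H_{q+d-1}(\Om V;\F_2).$$

Furthermore, $(p_1)_*\lambda_1(\zeta)=0$. Indeed, the composite $V'\to V\to S^{k_1}$ factors through the collapse of $\mu_4'$, which kills $\lambda_1(\xi)$, $\lambda_2(\xi)$, and $\lambda_3(\xi)$.
\medskip

\noindent\emph{The map to $\Om^dS^{q+d}$:} The suspension of the adjoint $S^{q+d-1}\to\Om V$ of $\lambda_1(\zeta)$ is nonzero in mod $2$ homology. As $\Sigma\Om V$ is a wedge of spheres, its composite with some projection $\Sigma\Om V\to S^{q+d}$ has odd degree. Let $h\colon\Om V\to\Om S^{q+d}$ be the adjoint of this projection. By Lemma \ref{lem:unframed}, a lift of $\zeta$ to $\fL$ and the map $\Om^{d-1}h\circ\Lambda$ have the required property. Finally, $q$ tends to infinity with $a$.
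\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $j,r\geq0$, and let $X'$ be the $r$-connected cover of $\Om^jX$. Choose $q$ as in Theorem \ref{thm:odd} with $q-j>\max\{r,d+j,7\}$. The adjoint $S^{q-j}\to\Om^jX$ of the map $S^q\to X$ lifts to $X'$, and we obtain maps
$$S^{q-j}\to X'\to X'_{(2)}\to\big(\Om^{d+j}S^{(q-j)+(d+j)}\big)_{(2)}$$
whose composite has odd degree. Proposition \ref{prop:obstruction}, applied to $X'$ and to $X'_{(2)}$, proves (2). When $d=1$ and $j=r=0$, it also proves (3).

By Theorem \ref{thm:deloop}, both $\fE_{\vec d,n}$ and $\fL_{\vec d,n}$ are $d$-fold loop spaces. If either were a $(d+1)$-fold loop space, then its base component would be a retract of one, contrary to (2). This proves (1).
\end{proof}

\end{document}
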